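\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\gs}{\mathfrak s}
\newcommand{\gt}{\mathfrak t}
\newcommand{\ov}{\overline}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}
\title{Fibred faces and the detection of genus-one fibred knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Ghiggini proved that a genus-one knot in $S^3$ is fibred exactly when its
top knot Floer homology group is $\Z$. We give a short proof. It deduces the
theorem from the detection of the Thurston norm, by running backwards through
one sutured manifold hierarchy and applying Thurston's theorem on fibred
faces at each step. The argument works in every genus, so it also proves the
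generalisations due to Ni and Juh\'asz.
\end{abstract}

\section{Introduction}
Knot Floer homology, due to Ozsv\'ath and Szab\'o \cite{OS:knots} and to
Rasmussen \cite{Ra}, assigns to a knot $K\subset S^3$ Abelian groups
$\HFK(K,d)$ whose Euler characteristics are the coefficients of the Alexander
polynomial. The degree of that polynomial bounds the genus from below, and its
leading coefficient is $\pm1$ when the knot is fibred. In Floer homology both
facts become characterisations.

\begin{thm}[{\cite[Theorem 1.2]{OS:genus}}]\label{genus}
The genus of $K$ is the largest $d$ for which $\HFK(K,d)\neq0$.
\end{thm}

\begin{thm}[{Ghiggini \cite{Gh}}]\label{main}
An oriented knot $K\subset S^3$ of genus one is fibred if and only if
$\HFK(K,1)\cong\Z$.
\end{thm}

Theorem \ref{main} implies that knot Floer homology recognises the trefoils
and the figure-eight knot, and that only the trefoil has a surgery to the
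Poincar\'e sphere \cite{Gh}. The purpose of this article is to give it a
simpler proof. We obtain it from the following statement about sutured Floer
homology, which we also prove.

\begin{thm}[{Ni \cite{Ni}, Juh\'asz \cite{Ju2,Ju3}}]\label{product}
A taut balanced sutured manifold $(M,\gamma)$ with $SFH(M,\gamma)\cong\Z$ is a
product.
\end{thm}

The strategy is as follows. In a hierarchy for $(M,\gamma)$ every term has
$SFH\cong\Z$, and the last term is a product. We may therefore assume that a
single decomposition turns $M$ into a product. In that case $M$ can be closed
up to a knot exterior in which the class $\phi$ of the Seifert surface is a
limit of fibred classes. Because $SFH\cong\Z$, the Thurston norm is linear
near $\phi$. So $\phi$ lies in the same open face as some fibred class, and by
Thurston's theorem it is fibred itself.

Earlier proofs start from a manifold which is not a product and produce two
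independent Floer classes. Ghiggini uses two taut foliations, controlled
perturbations to contact structures, symplectic fillings, contact surgery, and
Gabai's theorem on fibred $0$--surgeries \cite{Ga3}. Versions of his argument
for torus bundles are in \cite[Theorem 42.7.1]{KM:book} and \cite{AN}. Ni
\cite{Ni} extended it to all genera. Juh\'asz \cite{Ju2,Ju3} then replaced the
contact topology by his decomposition formula, and Kronheimer and Mrowka
\cite{KM} gave a gauge-theoretic version. These later proofs cut the manifold
until it is horizontally prime, analyse the cut-and-paste sum of two opposite
decomposing surfaces, and control the product annuli that arise. That last
step is delicate: it required the erratum to \cite{Ni} and the correction in
\cite{Ju3}. Our proof needs none of these steps, nor a preliminary reduction
to homology products. Besides the results quoted in Section \ref{overview}, it
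consists of three short lemmas.

The ingredients have precedents. Closing up with an auxiliary surface, and
choosing the gluing to match a decomposing surface, comes from
\cite{Gh,Ni,KM}. Lemma \ref{limit} is an elementary counterpart of a
construction of Landry, Minsky and Taylor \cite{LMT}, who place an atoroidal
depth-one sutured manifold on the boundary of a fibred cone; we prove it by
the averaging method of Schwartzman \cite{Sch} and Fried \cite{Fr}. Hierarchies
are combined with fibred faces in Agol's work on virtual fibring \cite{Ag}, and
with regluing in Gabai's internal hierarchies (see \cite{Ni:int}). Altman,
Friedl and Juh\'asz \cite{AFJ} detect fibred classes and depth-one foliations
as a consequence of Theorem \ref{product}. What is new here, to our knowledge,
is the backward induction which derives Theorem \ref{product} from Thurston's
theorem.

\section{Overview of sutured Floer theory}\label{overview}
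This section lists the results we quote. None of them depends on the detection
of fibred knots or of products. Manifolds are compact and oriented, and Floer
homology has integer coefficients.

\subsection{Sutured Floer homology}
We use the terminology of \cite{Ga1,Ju2}. The boundary of a sutured manifold
$(M,\gamma)$ is $R_-\cup\gamma\cup R_+$. We give $M$ corners along
$\partial\gamma$, and we give the annuli $\gamma$ a height function $t$ with
values in $[0,1]$, equal to $0$ along $R_-$ and to $1$ along $R_+$. We call
$(M,\gamma)$ \emph{balanced} if $M$ has no closed component, every component of
$\partial M$ carries a suture, and $\chi(R_+)=\chi(R_-)$. It is \emph{taut} if
$M$ is irreducible and $R_\pm$ are incompressible and norm minimising in
$H_2(M,\gamma)$. It is a \emph{product} if it has the form
$(P\times[0,1],\partial P\times[0,1])$.

A decomposing surface $S$ meets $\gamma$ in vertical arcs and in horizontal
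circles oriented like the sutures. The decomposition
$(M,\gamma)\stackrel{S}{\leadsto}(M',\gamma')$ cuts $M$ along $S$. Let $S_+$
and $S_-$ be the copies of $S$ whose normals point out of and into $M'$
respectively. Then $S_\pm$ is added to $R_\pm$, and a neighbourhood of
$(S_+\cap R_-)\cup(S_-\cap R_+)$ is added to $\gamma$.

Juh\'asz \cite{Ju1} associates a finitely generated Abelian group
$SFH(M,\gamma)$ to every balanced sutured manifold. For a product it is $\Z$
\cite[Proposition 9.4]{Ju1}.

\begin{thm}[{\cite[Theorem 4.2]{Ga1}; \cite[Theorem 1.3 and the proof of
Theorem 1.4]{Ju2}}]\label{hierarchy}
Every taut balanced sutured manifold $(M_0,\gamma_0)$ admits a sequence of
decompositions
\[ (M_0,\gamma_0)\leadsto(M_1,\gamma_1)\leadsto\dots\leadsto(M_r,\gamma_r) \]
through taut balanced sutured manifolds, such that $(M_r,\gamma_r)$ is a
product and $SFH(M_{i+1},\gamma_{i+1})$ is a direct summand of
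$SFH(M_i,\gamma_i)$ for each $i<r$.
\end{thm}

A \emph{product disc} is a decomposing disc which meets $\gamma$ in two arcs.

\begin{prop}[{\cite[Lemma 3.12]{Ga1}; \cite[Lemma 2.2]{Ga2};
\cite[Lemma 9.13]{Ju1}}]\label{discs}
Two balanced sutured manifolds related by decomposition along a product disc
have isomorphic $SFH$. If either is taut, or is a product, then so is the
other.
\end{prop}

\subsection{Knot Floer homology and the Thurston norm}
Let $k$ be a knot in a closed connected $3$--manifold $Y$, with exterior $N$,
meridian $\mu$, and a Seifert surface $F$ dual to $\phi\in H^1(N;\Z)$. The
group $\HFK(Y,k)$ is the sutured Floer homology of $N$ with two meridional
sutures. It splits as a sum over relative ${\rm Spin}^c$--structures, which
form an affine space over $H_1(N;\Z)$. The \emph{support} $\mathcal S$ is the
finite set of those whose summand is non-zero. The surface $F$ defines an
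integer Alexander grading $A$ on relative ${\rm Spin}^c$--structures, with
$A(\gs)-A(\gt)=\phi(\gs-\gt)$. We write $\HFK(Y,k,d)$ for the part with $A=d$.
Conjugation gives $\HFK(Y,k,d)\cong\HFK(Y,k,-d)$
\cite[Proposition 3.10]{OS:knots}.

\begin{thm}[{\cite[Theorem 1.5]{Ju2}}]\label{top}
Let $Y(F)$ be the sutured manifold obtained by cutting $N$ along $F$, and let
$g$ be the genus of $F$. Then $\HFK(Y,k,g)\cong SFH(Y(F))$.
\end{thm}

Let $x$ denote the Thurston (semi)norm on $H^1(N;\R)$. The next result is the
multivariable form of Theorem \ref{genus}. Ozsv\'ath and Szab\'o
\cite{OS:norm} proved it for links in $S^3$, and Juh\'asz \cite{Ju2} derived it
from the decomposition formula.

\begin{thm}[{\cite[Theorem 4 of the introduction, and Lemma 7.3]{FJR}}]
\label{norm}
If $N$ is irreducible and is not a solid torus, then for every
$u\in H^1(N;\R)$
\[ x(u)+|u(\mu)|=\max_{\gs,\gt\in\mathcal S}u(\gs-\gt). \]
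\end{thm}

\subsection{Fibred faces}
A class in $H^1(N;\Z)$ is \emph{fibred} if it is induced by a fibration
$N\to S^1$.

\begin{thm}[{Thurston \cite[Section 3, Theorems 3--5]{Th}}]\label{faces}
Let $N$ be a connected irreducible $3$--manifold bounded by a torus. The unit
ball of $x$ is a polyhedron, and the following hold.
\begin{enumerate}
\item A fibred class of positive norm lies in the open cone on a
top-dimensional face, and all integral classes in that open cone are fibred.
\item A connected, incompressible, norm minimising surface dual to a fibred
class is isotopic to a fibre.
\end{enumerate}
\end{thm}

\section{Fibred classes and sutured Floer homology}
\subsection{Closures and nearby fibrations}
Let $(M,\gamma)$ be a balanced sutured manifold with $m$ sutures, and let $T$
be a torus with $m+1$ open discs removed. Glue $m$ of the annuli in
$\partial T\times[0,1]$ to $\gamma$, reversing orientation and preserving
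height. This gives a sutured manifold $\ov M=M\cup(T\times[0,1])$ with one
suture, and with
\[ \ov R_-=R_-\cup(T\times\{0\}),\qquad \ov R_+=R_+\cup(T\times\{1\}). \]
These two surfaces are connected, have one boundary circle each, and have the
same Euler characteristic. They therefore have the same genus $g\geq1$. Since
$T$ is built from collars of the $m$ glued circles by attaching bands, $\ov M$
decomposes to $M$ along product discs.

\begin{dfn}
A \emph{closure} of $(M,\gamma)$ is a manifold $N$ obtained from $\ov M$ by
gluing $\ov R_+$ to $\ov R_-$ by an orientation-preserving diffeomorphism. We
write $F\subset N$ for the image of $\ov R_\pm$, and $\phi\in H^1(N;\Z)$ for
its dual class.
\end{dfn}

The boundary of a closure is a torus. We will construct fibrations of a closure
by means of a flow. Call a vector field $v$ \emph{adapted} to $(M,\gamma)$ if
it points inwards along $R_-$, points outwards along $R_+$, and is tangent to
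$\gamma$ with $dt(v)>0$ there.

\begin{lemma}\label{flow}
Suppose that $(M,\gamma)\stackrel{S}{\leadsto}(M',\gamma')$ and that
$(M',\gamma')$ is a product. Then $M$ carries an adapted vector field $v$,
positively transverse to $S$, whose orbit segments disjoint from $S$ have
bounded duration.
\end{lemma}

\begin{proof}
First choose $v$ near $\partial M\cup S$, adapted and positively transverse to
$S$. This is possible because the conditions are convex and can be met
locally. For the circles of $S\cap\gamma$ this uses that they are oriented like
the sutures.

Cut $M$ along $S$. The field enters through $R_-\cup S_-$, exits through
$R_+\cup S_+$, and is tangent to the rest of the boundary. An entry face meets
an exit face exactly along $(S_+\cap R_-)\cup(S_-\cap R_+)$, which is where the
decomposition creates new sutures. Along these edges shave off thin wedges made
of short orbit segments. Then round the edges between faces of the same kind.
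What remains is $(M',\gamma')$. The field enters it along $R_-(\gamma')$ and
exits along $R_+(\gamma')$, and $\gamma'$ is fibred by orbit segments going
from the former to the latter.

We can therefore choose the identification $M'=P\times[0,1]$ so that the height
$t$ satisfies $dt(v)>0$ along $\partial M'$. Using a partition of unity, extend
$v$ over $M'$ with $dt(v)>0$ everywhere. By compactness, orbits cross $M'$ in
bounded time. They also spend bounded time in the thin pieces we removed.
\end{proof}

\begin{lemma}\label{limit}
Suppose that a balanced sutured manifold $(M,\gamma)$ decomposes along a
surface $S$ to a product. Then there are a closure $N$ and a class
$a\in H^1(N;\Z)$ such that $n\phi+a$ is fibred for all large integers $n$.
\end{lemma}

\begin{proof}
We begin by choosing the closure. Fix a non-separating curve $c\subset T$. This
curve and the $m$ glued boundary circles form part of a basis of $H_1(T;\Z)$.
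Hence the class in $H^1(M;\Z)$ dual to $S$ extends to a class
$\ov a\in H^1(\ov M;\Z)$ with $\ov a(c)=1$. The restrictions of $\ov a$ to
$\ov R_+$ and $\ov R_-$ are primitive, so each is dual to a non-separating
simple closed curve. Some orientation-preserving diffeomorphism
$\ov R_+\to\ov R_-$ matches these two cooriented curves. Let $N$ be the
resulting closure. By the Mayer--Vietoris sequence, $\ov a$ is the pull-back of
a class $a\in H^1(N;\Z)$.

Extend the field $v$ of Lemma \ref{flow} over $T\times[0,1]$, tangent to
$\partial T\times[0,1]$ and with $dt(v)>0$. Gluing by means of flow collars, we
obtain a smooth flow $\psi_s$ on $N$ which is tangent to $\partial N$ and
positively transverse to $F$.

Let $\delta$ be an orbit segment of duration $L$ which meets $F$ in $p$ points.
These points cut $\delta$ into at most $p+1$ arcs. Since $v$ is tangent to
$\gamma$, each arc lies in $M$ or in $T\times[0,1]$. Let $q$ be the total
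number of intersections of these arcs with $S$. By Lemma \ref{flow} there is a
constant $\ell>0$, independent of $\delta$, such that
\begin{equation}\label{time}
L\leq\ell\,(p+q+1).
\end{equation}

Represent $\phi$ and $a$ by closed $1$--forms $\theta$ and $\sigma$. Up to
exact forms, $\theta$ is a Thom form of $F$ and the pull-back of $\sigma$ to
$M$ is a Thom form of $S$. So, up to a uniformly bounded error,
$\int_\delta\theta$ equals $p$, and the integral of $\sigma$ over an arc in $M$
equals the number of times that arc meets $S$. The integral of $\sigma$ over an
arc in $T\times[0,1]$ is uniformly bounded. Thus there is a constant $C>0$,
independent of $\delta$, with
\[ \int_\delta\theta\geq p-C,\qquad \int_\delta\sigma\geq q-C(p+1). \]
For an integer $n\geq C+1$, these inequalities and \eqref{time} give
\[ \int_\delta(n\theta+\sigma)\;\geq\;p+q-(n+1)C\;\geq\;
   \frac L\ell-1-(n+1)C. \]
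Fix $L$ so large that the right-hand side is positive, and put
\[ \omega=\frac1L\int_0^L\psi_s^*(n\theta+\sigma)\,ds. \]
This form is closed and represents $n\phi+a$. The value of $\omega(v)$ at a
point is $\frac1L\int_\delta(n\theta+\sigma)$, where $\delta$ is the orbit
segment of duration $L$ starting there. Hence $\omega(v)>0$, and $\omega$ is
non-singular both on $N$ and on $\partial N$. Its periods are integers, so
integrating it gives a fibration $N\to\R/\Z$ in the class $n\phi+a$.
\end{proof}

\subsection{A criterion for products}
\begin{thm}\label{step}
Let $(M,\gamma)$ be a taut balanced sutured manifold with
$SFH(M,\gamma)\cong\Z$. If it decomposes along some surface to a product, then
it is itself a product.
\end{thm}

The hypothesis on Floer homology is used through the following lemma.

\begin{lemma}\label{linear}
Let $N$ be any closure of a taut balanced sutured manifold $(M,\gamma)$ with
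$SFH(M,\gamma)\cong\Z$. Then $N$ is irreducible, $F$ is incompressible and norm
minimising, and $x$ is linear and positive on a neighbourhood of $\phi$.
\end{lemma}

\begin{proof}
By Proposition \ref{discs}, $\ov M$ is taut and $SFH(\ov M)\cong\Z$. Tautness
implies that $F$ is incompressible and that $N$ is irreducible. As $F$ has
genus $g\geq1$, the manifold $N$ is not a solid torus.

Fill $N$ along a curve $\mu$ meeting $\partial F$ once, oriented so that
$\phi(\mu)=1$. This exhibits $N$ as the exterior of a knot $k\subset Y$ with
Seifert surface $F$, and $Y(F)=\ov M$. Theorem \ref{top} and conjugation
symmetry give $\HFK(Y,k,\pm g)\cong\Z$. So the support $\mathcal S$ contains
exactly one element $\gs_+$ of Alexander grading $g$, and exactly one element
$\gs_-$ of grading $-g$. Theorem \ref{norm} gives
\[ 2g=\phi(\gs_+-\gs_-)\leq\max_{\gs,\gt\in\mathcal S}\phi(\gs-\gt)
   =x(\phi)+1\leq-\chi(F)+1=2g. \]
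Equality holds throughout. Thus $F$ is norm minimising, $x(\phi)=2g-1>0$, and
all other elements of $\mathcal S$ have grading strictly between $-g$ and $g$.
The maximum is therefore attained only at the pair $(\gs_+,\gs_-)$. Since
$\mathcal S$ is finite, the same pair attains the maximum for every $u$ near
$\phi$. For such $u$ we also have $u(\mu)>0$, so
\[ x(u)=u(\gs_+-\gs_-)-u(\mu), \]
which is linear in $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{step}]
Take $N$ and $a$ from Lemma \ref{limit}. By Lemma \ref{linear}, $\phi$ lies in
the open cone on a top-dimensional face of the unit ball of $x$. For large $n$
this cone contains $\phi+a/n$, and hence the fibred class $n\phi+a$. By Theorem
\ref{faces}, $\phi$ is fibred and $F$ is a fibre. So $\ov M$ is a product, and
by Proposition \ref{discs} so is $(M,\gamma)$.
\end{proof}

\section{Applications of Theorem \ref{step}}
\subsection{Sutured manifolds}
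\begin{proof}[Proof of Theorem \ref{product}]
Apply Theorem \ref{hierarchy} to $(M_0,\gamma_0)=(M,\gamma)$. Each group
$SFH(M_i,\gamma_i)$ is a direct summand of $SFH(M_0,\gamma_0)\cong\Z$, and has
$SFH(M_r,\gamma_r)\cong\Z$ as a direct summand. So all these groups are $\Z$.
The last term $(M_r,\gamma_r)$ is a product. Whenever $(M_{i+1},\gamma_{i+1})$
is a product, so is $(M_i,\gamma_i)$, by Theorem \ref{step}. Descending
induction on $i$ shows that $(M_0,\gamma_0)$ is a product.
\end{proof}

\subsection{Application to genus-one knots}
\begin{proof}[Proof of Theorem \ref{main}]
Let $\Sigma$ be a Seifert surface of minimal genus for $K$. The sutured
manifold $S^3(\Sigma)$ is taut and balanced, and
$SFH(S^3(\Sigma))\cong\HFK(K,1)$ by Theorem \ref{top}. If this group is $\Z$,
then $S^3(\Sigma)$ is a product by Theorem \ref{product}, which means that $K$
is fibred with fibre $\Sigma$. Conversely, if $K$ is fibred we may take
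$\Sigma$ to be a fibre. Then $S^3(\Sigma)$ is a product, and so
$\HFK(K,1)\cong\Z$.
\end{proof}

With $\HFK(K,g(K))$ in place of $\HFK(K,1)$, the same proof gives Ni's theorem
\cite{Ni} for knots in $S^3$ of any genus.

\end{document}
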